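\documentclass[10pt]{article}
\usepackage{cite,amssymb,amsmath,amsthm}
\allowdisplaybreaks
\newtheorem*{theorem}{Theorem}
\newtheorem*{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\Hor}{\mathcal{H}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Gb}{\overline{\mathcal{G}}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\id}{\mathrm{id}}

\begin{document}

\begin{center}
{\Large \bf Vacuum $AdS_4$ time-machine spacetimes\\[2mm]
with universal horizon dynamics}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace{5mm}
\begin{center}
{\bf Abstract}
\end{center}
\noindent
We construct real analytic vacuum spacetimes with negative cosmological constant in which closed timelike curves appear to the future of a complete spacelike slice. They are small gravitational-wave deformations of Misner-like $AdS_4$ space and have the same scalar curvature invariants. We prove that an orientation-preserving embedding of a disc is a limit of return maps of the generators of their chronology horizons if and only if it nowhere increases area. In particular, a vacuum Cauchy horizon determined by a compact region of initial data can carry chaotic generators and infinitely many hyperbolic closed null geodesics.

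\section{Introduction}

Anti-de Sitter (AdS) space is the simplest vacuum solution with a negative cosmological constant, and it is the ground state on the gravitational side of the AdS/CFT correspondence \cite{Maldacena}. Its quotients and its exact wave deformations \cite{Siklos,Pod} are among the few settings where global questions about the field equations can be answered completely.

One such question concerns closed timelike curves (CTCs). In the solutions of G\"odel and van Stockum \cite{Go,Sto} these curves exist at all times. In a time-machine spacetime they are preceded by a causally regular region, which ends at a chronology horizon. The basic example is Misner space \cite{Misn},
\begin{equation}
ds^2=-dt\,d\phi-t\,d\phi^2 ,
\end{equation}
with $\phi$ periodic. Its horizon is the closed null geodesic $t=0$.

We work with the vacuum equations
\begin{equation}
R_{\mu\nu}=\Lambda\,g_{\mu\nu},\qquad \Lambda=-3/\ell^2<0 .
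\label{einstein}
\end{equation}
Li \cite{Li} obtained a Misner-like solution by identifying points of AdS under a boost. Ahmed, Momeni, Sarma, Hazarika and Myrzakulov \cite{AMSHM} gave a locally $AdS_4$ time machine without curvature singularities, which is our starting point. Later variants contain pure radiation \cite{AhmedN} or a curvature singularity \cite{AHS}. For $\Lambda=0$, Ori \cite{Ori2,Ori} found vacuum cores that are \emph{compactly constructed}: closed null geodesics lie on the Cauchy horizon $H^+(S_0)$ of a compact part $S_0$ of the initial surface. Xavier \cite{Xavier} has recently studied a related core.

In these vacuum models the recurrent generators that have been exhibited are closed null geodesics, either isolated or filling a hypersurface. Arguments for chronology protection depend on how the generators behave \cite{Hawking}, so one would like to know what else can happen. Chru\'sciel and Isenberg \cite{CI} showed that every flow without fixed points on a compact three-manifold occurs on a Cauchy horizon if no field equations are imposed. They asked how far the field equations restrict this freedom. For compact non-degenerate vacuum horizons the restriction is severe. The generators are orbits of a Killing field \cite{MI,MI2,PR}, and each is closed or densely fills a torus \cite{BR}. Chaotic geodesics are known in pp-waves \cite{PV}, but they do not generate a Cauchy horizon. We know of no earlier vacuum Cauchy horizon with chaotic generators.

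In this letter we answer the question of \cite{CI} for return maps of discs on non-compact horizons, with $\Lambda<0$ and up to an arbitrarily small error. \emph{Hawking's area law is the only restriction.} The single horizon of \cite{AMSHM}, whose return map is the identity, is thereby replaced by a family of exact solutions whose return maps are dense among all those that the area law permits. We determine the chronology-violating region of each solution exactly and show that the recurrent dynamics in the disc is compactly constructed. The theorem is stated at the beginning of Section~3.

Several of our tools have earlier sources. The relation between horizons and Hamilton--Jacobi equations was developed by Minguzzi \cite{Ming} for spacetimes with a parallel null vector. The damped equation that arises here is familiar in conformally symplectic dynamics \cite{MS}. We also use second-order averaging \cite{SVM}, Calder\'on's idea of testing against products of exponential solutions \cite{Cal}, and the tangent wedge of a semigroup \cite{HHL}. Approximation of diffeomorphisms by products of special flows is a theme of geometric control theory \cite{AC,BT}.

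\section{Review of exact solutions with cosmological constant in horospherical coordinates}

Consider the line element
\begin{equation}
ds^2=\frac{\ell^2}{x^2}\,\hat g,\qquad
\hat g=dx^2+dz^2-dt\,d\phi-\big(t-F(x,z,\phi)\big)\,d\phi^2 ,
\label{metric}
\end{equation}
where $t,z\in\R$, $x>0$, and $\phi$ has period $L$. We call this manifold $M$. Adding the conformal boundary $x=0$ gives $\overline M$. The null vector $\partial_t$ is taken to be future-directed. We write $p=(x,z)$ and let $\nabla$ be the Euclidean gradient in $p$. The half-plane $x>0$ is denoted by $\HH$. Areas, Jacobians and divergences on $\HH$ always refer to the hyperbolic area form
\begin{equation}
\varpi=x^{-2}\,dx\wedge dz .
\end{equation}

On the universal cover put $U=-e^{-\phi}$ and $V=t\,e^{\phi}$. Then
\begin{equation}
\hat g=dx^2+dz^2-dU\,dV+U^{-2}F\,dU^2 ,
\label{UV}
\end{equation}
so (\ref{metric}) is locally a Siklos wave. It solves (\ref{einstein}) exactly when \cite{Siklos,Pod}
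\begin{equation}
\operatorname{div}\nabla F=F_{xx}+F_{zz}-\frac{2}{x}F_x=0 .
\label{siklos}
\end{equation}
All its scalar polynomial curvature invariants are those of $AdS_4$. To see this at a point with coordinates $U_0,V_0$, substitute $U=U_0+cU'$ and $V=V_0+V'/c$. The invariants at that point do not change, while the last term of (\ref{UV}) tends to zero with all derivatives as $c\to0$.

Three cases are relevant to us.
\begin{itemize}
\item The solution with $F=0$.

The metric of \cite{AMSHM} is
\[
ds^2=dr^2+e^{2\alpha r}\big(dz^2-\beta t r\,d\phi^2-\beta r\,dt\,d\phi-\beta t\,dr\,d\phi\big).
\]
Take $\alpha=1/\ell$, put $x=\ell e^{-\alpha r}$, and use $\beta rt$ as the time coordinate. This gives (\ref{metric}) with $F=0$ and $L=2\pi$. Taking $L=2\pi n$ gives the $n$-fold cover.

In \cite{AMSHM} the locus $r=0$ is described as an axis that makes the spacetime simply connected. It is in fact only the place where the change of time coordinate degenerates, and $\partial_\phi$ has no zeros. No simply connected locally AdS spacetime contains a CTC, because its developing map would produce one in the universal cover of AdS. Our spacetimes are also multiply connected.

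\item The solutions with $\Lambda=0$.

The metric $\hat g$ itself is Ricci-flat when $F$ is harmonic on the $(x,z)$ plane. These are Ori's cores \cite{Ori2}. By Liouville's theorem, a curved one has unbounded $F$.

\item The solutions with $\Lambda<0$ and $F$ bounded.

Equation (\ref{siklos}) has the solutions
\begin{equation}
(1+kx)\,e^{-kx}\cos(kz+\psi),\qquad k>0,\quad\psi\in\R .
\label{modes}
\end{equation}
They are bounded on $x\ge0$ together with all derivatives, and their $x$-derivative vanishes at $x=0$. This boundedness is what allows us to find the whole horizon.
\end{itemize}

Let $\E$ be the space of finite real linear combinations of the functions (\ref{modes}). A \emph{profile} is a smooth $L$-periodic curve $\phi\mapsto F(\cdot,\phi)$ in a finite-dimensional subspace of $\E$. It is \emph{elementary} if it is a trigonometric polynomial in $\phi$.

\section{Analysis of the spacetime}

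The horizon of (\ref{metric}) will be a graph $\Hor=\{t=w(p,\phi)\}$. Its section $\phi=0$ is a copy of $\HH$. Following each generator to the future from $\phi=0$ to $\phi=L$ defines the \emph{return map} $P:\HH\to\HH$. We write $J_f$ for the Jacobian of a map $f$.

\begin{theorem}
Fix $\Lambda<0$. Let $D\subset\HH$ be a smooth closed disc, and let $f:D\to\HH$ be a smooth orientation-preserving embedding with $J_f\le1$. For every integer $m\geq1$ and every $\delta>0$ there are a period $L\in2\pi\mathbb N$, an elementary profile $F$ and a number $\tau>0$ with the following properties.
\begin{itemize}
\item[(a)] The metric (\ref{metric}) is a real analytic solution of (\ref{einstein}) with the scalar invariants of $AdS_4$. All derivatives of $F$ of order at most $m$ are bounded by $\delta$.
\item[(b)] The slice $S=\{t=-\tau\}$ is spacelike, acausal and complete. Its future Cauchy horizon in $\overline M$ is a graph $\Hor=\{t=w\}$ of class $C^{m+2}$. A point of $M$ lies on a CTC if and only if $t>w$.
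\item[(c)] The return map satisfies $\|P-f\|_{C^m(D)}<\delta$.
\item[(d)] There is a compact $S_0\subset S$ such that $H^+(S_0)$, computed in $M$ itself, contains every generator through every set $\mathcal A\subset D$ with $P(\mathcal A)=\mathcal A$.
\end{itemize}
Conversely, the return maps of these horizons satisfy $J_P\le1$. Hence a map with $J_f>1$ at some point is not a $C^1$ limit of them.
\end{theorem}

This section treats the causal structure, and Section~4 proves the converse. Sections~5 and~6 construct the profile.

A graph $t=w(p,\phi)$ is null exactly when
\begin{equation}
w_\phi+w+\tfrac14|\nabla w|^2=F .
\label{HJ}
\end{equation}
It is convenient to solve this for all $p\in\R^2$. We therefore multiply every element of $\E$ by a fixed smooth function of $x$, equal to $1$ for $x\ge-1$ and to $0$ for $x\le-2$. This changes nothing on $\overline M$. For functions on $\R^2\times\R$, let $\|\cdot\|_j$ be the largest supremum of a $p$-derivative of order at most $j$.

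\begin{lemma}\label{lemHJ}
For each $m\ge1$ there is $\eta\in(0,\frac18]$, independent of $L$, with the following property. If a profile satisfies $\|F\|_{m+3}\le\eta$, then (\ref{HJ}) has an $L$-periodic solution $w\in C^{m+2}$ with
\begin{equation}
\|w\|_{m+2}\le2\|F\|_{m+3},\qquad w_x|_{x=0}=0 .
\end{equation}
If $\tilde w\in C^{m+2}$ solves (\ref{HJ}) with another right-hand side $\tilde F$, and $\|\tilde w\|_{m+2}\le2\eta$, then
\begin{equation}
\|w-\tilde w\|_{m+1}\le2\|F-\tilde F\|_{m+1}.
\label{stab}
\end{equation}
\end{lemma}

\begin{proof}
First solve (\ref{HJ}) with $w=0$ at $\phi=-n$. The characteristic equations for $\xi=\nabla w$ are
\begin{equation}
dp/d\phi=\tfrac12\xi,\qquad d\xi/d\phi=-\xi+\nabla F .
\label{char}
\end{equation}
They give a smooth solution for as long as the Hessian of $w$ stays bounded. Applying a $p$-derivative $\partial^\nu$ with $|\nu|\le m+3$ to (\ref{HJ}) gives
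\[
\big(\partial_\phi+\tfrac12\nabla w\cdot\nabla+1\big)\partial^\nu w=\partial^\nu F+Q_\nu ,
\]
where $Q_\nu$ is quadratic in $p$-derivatives of $w$ of order at most $m+3$. Let $\mu$ be the norm $\|w\|_{m+3}$ taken over $[-n,\phi]$. Integration along characteristics, with the damping factor $e^{-(\phi-\phi')}$, gives $\mu\le\|F\|_{m+3}+C\mu^2$ with $C=C(m)$. If $4C\eta<1$, continuity in $\phi$ yields $\mu\le2\|F\|_{m+3}$. The solution therefore exists for all $\phi\ge-n$.

Since $F_x=0$ at $x=0$, the set $\{x=0,\ \xi_x=0\}$ is invariant under (\ref{char}). The characteristics starting on the line $x=0$ thus sweep out that line at every later $\phi$, and $w_x=0$ there.

Equation (\ref{HJ}) also bounds the mixed derivatives in $(p,\phi)$ of total order at most $m+3$, uniformly in $n$. By the Arzel\`a--Ascoli theorem, a subsequence converges locally in $C^{m+2}$ as $n\to\infty$. This gives $w$.

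The difference $\zeta=w-\tilde w$ satisfies
\[
\big(\partial_\phi+\tfrac14\nabla(w+\tilde w)\cdot\nabla+1\big)\zeta=F-\tilde F .
\]
Differentiate up to $m+1$ times and integrate from $\phi=-\infty$. The result is $\|\zeta\|_{m+1}\le\|F-\tilde F\|_{m+1}+C'\eta\|\zeta\|_{m+1}$, which proves (\ref{stab}) for small $\eta$. Taking $\tilde w(p,\phi)=w(p,\phi+L)$ proves periodicity.
\end{proof}

Put $T=t-w$ and $X=\frac12\nabla w$. By (\ref{HJ}),
\begin{equation}
\hat g=|dp-X\,d\phi|^2-dT\,d\phi-T\,d\phi^2 .
\label{normal}
\end{equation}
The generators of $\Hor=\{T=0\}$ are therefore the solutions of
\begin{equation}
dp/d\phi=X(p,\phi).
\label{gen}
\end{equation}
The field $X$ is bounded, tangent to $x=0$, and has Lipschitz constant at most $2\eta\le\frac14$ in $p$. So its flow is complete and preserves $\HH$, and $P$ is a diffeomorphism of $\HH$.

\begin{lemma}\label{lemcausal}
Let $F$ be as in Lemma~\ref{lemHJ}, and let $\tau>2\|F\|_{m+3}$. Then statement (b) holds. Suppose also that a generator projects into a compact set $K\subset\{x>2\sqrt\tau\}$. Then it lies on $H^+(S_0)$ in $M$, where $S_0$ is the compact set of points of $S$ whose coordinate $p$ is within Euclidean distance $2\sqrt\tau$ of $K$.
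\end{lemma}

\begin{proof}
On $S$ we have $\hat g^{tt}=4(t-F)<0$. Hence $S$ is spacelike and future-directed causal curves cross it only with $t$ increasing, so it is acausal. Its metric is $\ell^2x^{-2}(dx^2+dz^2+(\tau+F)d\phi^2)$, which is complete. Since $|w|<\tau$, we have $-2\tau<T<0$ on $S$.

By (\ref{normal}), a future-directed causal curve satisfies
\begin{equation}
\dot\phi\ge0,\qquad \dot T+T\dot\phi\ge0,\qquad
|\dot p-X\dot\phi|^2\le\dot\phi\,(\dot T+T\dot\phi).
\label{cone}
\end{equation}
All three inequalities are strict for timelike curves.

\emph{No CTC meets $T\le0$.} On the universal cover, $Te^{\phi}$ increases strictly along timelike curves. Once such a curve has $T\ge0$, it has $T>0$ ever after. While $T<0$, the function $T$ itself increases strictly. In neither case can the curve close.

\emph{Every point with $T>0$ lies on a CTC.} Let the point be $(T_0,p_0,\phi_0)$, and let $\gamma$ solve (\ref{gen}) with $\gamma(\phi_0+nL)=p_0$. On $[\phi_0,\phi_0+1]$ let $p(\phi)$ run at constant speed along the segment from $p_0$ to $\gamma(\phi_0+1)$. Afterwards let $p=\gamma$. Then $E=|dp/d\phi-X|^2$ is $O(n^2)$ on the first interval and vanishes afterwards. Solve $dT/d\phi+T=E+c$ with $T(\phi_0)=T_0$. This gives
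\[
T(\phi_0+nL)=O(n^2e^{-nL})+c\,(1-e^{-nL}).
\]
For large $n$, some $c>0$ makes this equal to $T_0$. The resulting piecewise smooth curve is closed, and its tangent has $\hat g$-norm $-c$.

\emph{The Cauchy horizon.} Consider a past-directed causal curve in $\overline M$ from a point $q$ with $t(q)>-\tau$ and $T(q)<0$. Until it meets $S$, it has $-2\tau<T\le T(q)$. By (\ref{cone}), with the future-directed parametrization,
\[
\dot\phi\le\dot T/|T(q)|,\qquad |\dot p-X\dot\phi|\le(\dot\phi\,\dot T)^{1/2}.
\]
So this part of the curve has finite coordinate length. If the curve is inextendible, it must therefore meet $S$. On the other hand, a point with $T\ge0$ lies on a generator or on a CTC, and neither meets $S$. Thus $D^+(S)=\{t\ge-\tau,\ T<0\}$ in $\overline M$, and its future boundary is $\Hor$.

\emph{Compact construction.} Let $q$ lie on a generator $\gamma(\phi)$ that projects into $K$. Consider a timelike curve that ends at $q$ and starts at a point with coordinates $(T_1,p_1,\phi_1)$ and $t\ge-\tau$. We work on the universal cover. The displacement $\Delta=p-\gamma(\phi)$ vanishes at $q$ and obeys $|\dot\Delta|\le\frac14|\Delta|\dot\phi+|\dot p-X\dot\phi|$. Gronwall's inequality, (\ref{cone}) and the Cauchy--Schwarz inequality give
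\begin{align*}
|p_1-\gamma(\phi_1)|
&\le\int e^{(\phi-\phi_1)/4}\,|\dot p-X\dot\phi|\\
&\le\Big(\int e^{-(\phi-\phi_1)/2}\,d\phi\Big)^{1/2}
\Big(\int d\big(Te^{\phi-\phi_1}\big)\Big)^{1/2}
\le\sqrt{2|T_1|}\le2\sqrt\tau .
\end{align*}
A past-directed timelike curve from $q$ thus stays away from $x=0$ until it meets $S$. It enters $T<0$ at once, so by the previous step it meets $S_0$ if it is inextendible in $M$. Hence $q\in\overline{D^+(S_0)}$ by \cite[Prop.~6.5.1]{HE}. Finally, $I^+(q)\subset\{T>0\}$ is disjoint from $D^+(S_0)$. Therefore $q\in H^+(S_0)$.
\end{proof}

\section{Expansion of the horizon}

The vector $\partial_V=e^{-\phi}\partial_t$ is a Killing vector on the universal cover. Its conservation law shows that an affine parameter $\lambda$ on a generator satisfies
\begin{equation}
d\lambda\propto e^{-\phi}\,x^{-2}\,d\phi .
\label{affine}
\end{equation}
Since $X$ is bounded, $x$ grows at most linearly in $|\phi|$. All generators are therefore complete to the past.

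We now use Hawking's focusing argument \cite{Hawking,HE}. The expansion $\Theta$ of the generators obeys the Raychaudhuri equation, which gives
\begin{equation}
d\Theta/d\lambda\le-\tfrac12\Theta^2 .
\end{equation}
If $\Theta$ were positive at some point, it would diverge at a finite affine distance to the past. This is impossible, because the generator remains on the $C^3$ hypersurface $\Hor$. Hence $\Theta\le0$. The section $\phi=0$ of $\Hor$ has the metric $\ell^2x^{-2}(dx^2+dz^2)$, so
\begin{equation}
J_P\le1 .
\end{equation}
This proves the converse in the Theorem. The argument applies to every smooth horizon with past-complete generators in a spacetime obeying the null energy condition. The restriction $J_f\le1$ is therefore not a limitation of the ansatz (\ref{metric}).

\section{Averaged flow of the generators}

A weak wave that acts over many oscillations makes the generators drift. For $A,B\in\E$ and $\omega>0$, define
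\begin{equation}
Y(A,B,\omega)=\frac1{8\omega}\,[\nabla A,\nabla B]-\frac1{16}\,\nabla\big(|\nabla A|^2+|\nabla B|^2\big),
\label{Y}
\end{equation}
where $[Z_1,Z_2]=(Z_1\cdot\nabla)Z_2-(Z_2\cdot\nabla)Z_1$. This field is bounded with all derivatives and is tangent to $x=0$. Its time-one map $e^Y$ is thus a diffeomorphism of $\HH$. Let $\G$ be the set of finite compositions of such maps.

\begin{lemma}\label{lemavg}
The conclusions (a)--(d) hold when $f$ is the restriction to $D$ of an element of $\G$.
\end{lemma}

\begin{proof}
Let $f=e^{Y_N}\circ\dots\circ e^{Y_1}$. Choose $\epsilon$ small with $L=N/\epsilon^2\in2\pi\mathbb N$, and divide the period into $N$ intervals of length $\epsilon^{-2}$. Fix a smooth function $\chi$ with compact support in $(0,1)$ and $\int\chi^2=1$.

On the $j$-th interval write $Y_j=Y(A,B,\omega)$. Let $\theta$ be the value of $\phi$ measured from the left end of the interval, and put $s=\epsilon^2\theta$. Define
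\[
W=A\cos\omega\theta+B\sin\omega\theta ,
\]
and let $Q(p,\theta)$ be the solution of $Q_\theta+Q=\frac14|\nabla W|^2$ that is periodic in $\theta$. Its mean over $\theta$ is $\frac18(|\nabla A|^2+|\nabla B|^2)$. We set
\begin{equation}
F=\epsilon\,(\partial_\phi+1)\big(\chi(s)W\big),\qquad
\tilde w=\epsilon\,\chi(s)W-\epsilon^2\chi(s)^2Q .
\label{profile}
\end{equation}
Both functions vanish near the ends of the intervals, so they extend smoothly with period $L$. The function $F$ is a profile, and each of its derivatives is $O(\epsilon)$.

Substitution shows that $\tilde w$ solves (\ref{HJ}) with right-hand side $F+O(\epsilon^3)$, in every norm $\|\cdot\|_j$. By (\ref{stab}), the exact solution satisfies $\|w-\tilde w\|_{m+1}=O(\epsilon^3)$. The generator equation (\ref{gen}) becomes
\begin{equation}
\frac{dp}{d\theta}=\epsilon X_1+\epsilon^2X_2+O(\epsilon^3),\qquad
X_1=\tfrac12\chi\nabla W,\quad X_2=-\tfrac12\chi^2\nabla Q ,
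\label{slow}
\end{equation}
with the error measured in $\|\cdot\|_m$.

We treat $s$ and $\theta$ as independent variables and put
\[
\Xi_1=\frac{\chi}{2\omega}\big(\nabla A\sin\omega\theta-\nabla B\cos\omega\theta\big).
\]
Then $\partial_\theta\Xi_1=X_1$. The mean of $(\Xi_1\cdot\nabla)X_1$ over $\theta$ is $\chi^2[\nabla A,\nabla B]/8\omega$. Hence the mean of $X_2+(\Xi_1\cdot\nabla)X_1$ is $\chi^2Y_j$. So there is a field $\Xi_2$, periodic in $\theta$ and proportional to $\chi^2$, with
\[
\partial_\theta\Xi_2=X_2+(\Xi_1\cdot\nabla)X_1-\chi^2Y_j .
\]
The substitution $p=y+\epsilon\,\Xi_1(y,\theta,s)+\epsilon^2\,\Xi_2(y,\theta,s)$ is the identity at both ends of the interval. It turns (\ref{slow}) into
\begin{equation}
dy/ds=\chi(s)^2\,Y_j(y)+O(\epsilon),\qquad 0\le s\le1,
\end{equation}
again with the error in $\|\cdot\|_m$. Apply Gronwall's inequality to this equation and to its variational equations. The map across the interval is then $e^{Y_j}+O(\epsilon)$ in $C^m$. Composing the $N$ intervals gives $P=f+O(\epsilon)$ in $C^m$, which is (c).

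The same estimate keeps each generator within $O(\epsilon)$ of the corresponding trajectories of $Y_1,\dots,Y_N$. Thus, during one period, all generators starting in $D$ stay in the interior of a compact set $K\subset\HH$ that does not depend on $\epsilon$. A generator through an invariant subset of $D$ stays in $K$ for all $\phi$. Take $\tau=\sqrt\epsilon$. For small $\epsilon$, Lemma~\ref{lemcausal} gives (b) and (d).

Finally, fix $\epsilon$ and replace $F$ by a high partial sum of its Fourier series in $\phi$. These sums are elementary profiles and converge to $F$ with all derivatives. By (\ref{stab}), the fields $X$ converge in $\|\cdot\|_m$ while remaining bounded in $\|\cdot\|_{m+1}$. Their flows over one period therefore converge in $C^m$. All the strict inequalities used above persist, and the metric is now analytic. This gives (a).
\end{proof}

\section{Universality of the return map}

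It remains to approximate an arbitrary $f$ by elements of $\G$. We identify $\HH$ with $\R^2$ through
\begin{equation}
u=\ln x,\qquad v=z/x,\qquad \varpi=du\wedge dv .
\end{equation}
In this section, convergence means uniform convergence of all derivatives on compact sets. Let $\Gb$ be the closure of $\G$ among smooth maps of the plane. It is closed under composition.

Let $\W$ be the set of smooth vector fields $Y$ for which there are $g_h\in\Gb$ with
\begin{equation}
(g_h-\id)/h\to Y\qquad\text{as }h\to0^+ .
\end{equation}
We record four properties of $\W$.
\begin{itemize}
\item[(i)] It contains the fields (\ref{Y}), since $hY(A,B,\omega)=Y(\sqrt hA,\sqrt hB,\omega)$.

\item[(ii)] It is a closed convex cone. Sums are obtained by composing the maps $g_h$, and positive multiples by rescaling $h$. For closedness, choose a translation-invariant metric for the topology, and let $d_h(Y)$ be the distance from $Y$ to $(\Gb-\id)/h$. The functions $d_h$ are $1$-Lipschitz, and $\W=\{Y:d_h(Y)\to0\}$. So $\W$ is closed, and $d_h\to0$ uniformly on its compact subsets.

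\item[(iii)] If $\Psi$ is a diffeomorphism and $\Psi,\Psi^{-1}\in\Gb$, then $\Psi^*\W\subset\W$. This follows by conjugating $g_h$.

\item[(iv)] If a smooth family $Y_s\in\W$, $0\le s\le1$, generates diffeomorphisms $\Phi_s$ of the plane, then $\Phi_1\in\Gb$. Indeed, put $h=1/n$. By (ii) there are $g_j\in\Gb$ with $g_j=\id+hY_{jh}+o(h)$, uniformly in $j$. The product $g_{n-1}\circ\dots\circ g_0$ is a consistent Euler scheme for the flow, and its derivatives are consistent Euler schemes for the variational equations. By the discrete Gronwall inequality it converges to $\Phi_1$.
\end{itemize}

The first term of (\ref{Y}) supplies all area-preserving motions.

\begin{lemma}\label{lemfree}
Every divergence-free vector field belongs to $\W$.
\end{lemma}

\begin{proof}
As $\omega\to0$, the field $Y(\sqrt{8\omega}A,\pm\sqrt{8\omega}B,\omega)$ tends to $\pm[\nabla A,\nabla B]$. So $\W$ contains the closed linear span of these brackets. By (\ref{siklos}), $\nabla A$ and $\nabla B$ are divergence-free. Their bracket is thus a Hamiltonian field, and its Hamiltonian is $\varpi(\nabla A,\nabla B)$ up to sign. Every divergence-free field on the plane is Hamiltonian. It therefore suffices to show that the functions $\varpi(\nabla A,\nabla B)$ span a dense subspace of $C^\infty(\HH)$.

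By the Hahn--Banach theorem, we must show that a compactly supported distribution $\mu$ on $\HH$ that annihilates them is zero. By bilinearity we may use the complex modes $e_k=(1+|k|x)e^{-|k|x+ikz}$. For $k,l>0$, put $a=k+l$ and $b=k-l$. Using $\partial_xe_k=-k^2x\,e^{-|k|x+ikz}$, we find
\begin{equation}
\varpi(\nabla e_k,\nabla e_{-l})=\frac{ikl}{x}\Big(a+\frac{a^2-b^2}{2}\,x\Big)e^{-ax+ibz}.
\end{equation}
The entire function $\mathcal N(a,b)=\langle\mu,x^{-1}e^{-ax+ibz}\rangle$ hence satisfies
\[
2a\,\mathcal N=(a^2-b^2)\,\partial_a\mathcal N\qquad\text{for }a>|b| .
\]
It follows that $\mathcal N=C(b)(a^2-b^2)$ in this region. Since $x$ has a positive lower bound on the support of $\mu$, we have $\mathcal N\to0$ as $a\to+\infty$. Thus $C=0$, and $\mathcal N$ vanishes identically by analyticity. Taking $a$ imaginary shows that the Fourier transform of $\mu/x$ vanishes, so $\mu=0$.
\end{proof}

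\begin{lemma}\label{lemarea}
Every orientation- and area-preserving embedding $\Psi$ of a smooth closed disc into the plane is the restriction of an element of $\Gb$. Every orientation- and area-preserving diffeomorphism of the plane belongs to $\Gb$.
\end{lemma}

\begin{proof}
We show that $\Psi$ extends to a composition of time-one maps of compactly supported, time-dependent Hamiltonian flows. The first claim then follows from (iv) and Lemma~\ref{lemfree}. The second follows by exhausting the plane with discs.

For a round disc centred at the origin of the $(u,v)$ plane, we use the standard isotopy
\[
\Psi_s(y)=s^{-1}\big(\Psi(sy)-\Psi(0)\big)+s\Psi(0).
\]
It joins the linear map $d\Psi(0)$ to $\Psi$ through area-preserving embeddings. A path in $SL(2,\R)$ joins the identity to $d\Psi(0)$. The velocity of each isotopy is Hamiltonian on the moving disc, and we extend the Hamiltonian with compact support.

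Two area forms on a closed disc with the same integral differ by a diffeomorphism \cite{Ban}. A general disc is thus the image of a round one under an orientation- and area-preserving map $\Psi'$. Extend both $\Psi'$ and $\Psi\circ\Psi'$ as above, and compose the second extension with the inverse of the first.
\end{proof}

The second term of (\ref{Y}) supplies a loss of area with one particular shape. Area-preserving maps can then move this loss to any place we choose.

\begin{lemma}\label{lemcone}
Every vector field whose divergence is non-positive and compactly supported belongs to $\W$.
\end{lemma}

\begin{proof}
Let $\mathcal C$ be the set of smooth functions $\rho$ such that the field $-\big(\int_0^u\rho\,du'\big)\partial_u$ lies in $\W$. By Lemma~\ref{lemfree}, this holds if and only if any one field of divergence $-\rho$ lies in $\W$, and then they all do. By (ii), $\mathcal C$ is a closed convex cone. By (iii) and Lemma~\ref{lemarea}, it is invariant under $\rho\mapsto\rho\circ\Psi$ for every orientation- and area-preserving diffeomorphism $\Psi$.

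Take $A+iB=(1+x)e^{-x+iz}$. Then $|\nabla A|^2+|\nabla B|^2=(1+2x+2x^2)e^{-2x}$. The second term of (\ref{Y}) equals $\frac14x^2e^{-2x}\partial_x$, and the first is divergence-free. Therefore
\begin{equation}
\operatorname{div}Y(A,B,1)=-\tfrac12x^2e^{-2x}.
\end{equation}
So $\mathcal C$ contains the positive function
\[
\rho_0(u)=4x^2e^{-2x}=4\exp(2u-2e^u),\qquad \int_{\R}\rho_0\,du=1 .
\]

Put $b_n(v)=n^{-3}+n^{-1}\chi(nv)^2$. The map $(u,v)\mapsto\big(u/b_n(v),\int_0^vb_n\big)$ is a diffeomorphism of the plane with Jacobian $1$. Hence
\[
\rho_n(u,v)=n^2\rho_0\big(u/b_n(v)\big)\in\mathcal C .
\]
For a continuous function $\sigma$ with compact support,
\[
\iint\rho_n\,\sigma\,du\,dv=\iint\big(n^{-1}+n\chi(nv)^2\big)\,\rho_0(u')\,\sigma\big(b_n(v)u',v\big)\,du'\,dv\ \longrightarrow\ \sigma(0,0).
\]

Now let $\rho\ge0$ be smooth and compactly supported. The convolution $\rho_n*\rho$ is a limit of non-negative combinations of translates of $\rho_n$, so it lies in $\mathcal C$. Apply the last display to the translates of $\rho$ and of its derivatives. For translations in a compact set these functions are equicontinuous and have a common compact support, so the convergence is uniform. Thus $\rho_n*\rho\to\rho$, and $\rho\in\mathcal C$.
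\end{proof}

\begin{proof}[Proof of the Theorem]
Composing $f$ with a dilation of the $(u,v)$ plane by a factor slightly below $1$, we may assume that $J_f<1$ on $D$. Extend $-\ln J_f$ to a smooth, compactly supported function $\rho\ge0$ on the plane, and define
\begin{equation}
\Phi_s(u,v)=\Big(\int_0^ue^{-s\rho(u',v)}\,du',\ v\Big),\qquad0\le s\le1 .
\end{equation}
These maps are diffeomorphisms of the plane with $\Phi_0=\id$ and Jacobian $e^{-s\rho}$. Their velocity field has divergence $-\rho\circ\Phi_s^{-1}$. By Lemma~\ref{lemcone} and (iv), $\Phi_1\in\Gb$.

The map $f\circ\Phi_1^{-1}$ preserves area on the disc $\Phi_1(D)$. By Lemma~\ref{lemarea} it is the restriction of an element of $\Gb$, and so the same is true of $f$. Choose an element of $\G$ within $\delta/2$ of $f$ in $C^m(D)$, and apply Lemma~\ref{lemavg} to it with $\delta/2$ in place of $\delta$. This proves (a)--(d). The converse was proved in Section~4.
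\end{proof}

\section{Chaotic chronology horizons}

By the Theorem, any property of disc embeddings that is open in some $C^m$ topology, and holds for one $f$ with $J_f\le1$, is realised by a vacuum horizon. Horseshoes are an example.

\begin{corollary}
For every $k\ge1$ there is an analytic vacuum time machine (\ref{metric}) whose return map has a compact invariant set $\mathcal A$ with the following properties.
\begin{itemize}
\item It has zero area and attracts an open neighbourhood of itself.
\item It contains a hyperbolic set on which $P$ is conjugate to the full shift on $2^k$ symbols.
\item All generators through it lie on $H^+(S_0)$ for one compact set $S_0\subset S$.
\end{itemize}
These properties persist under small changes of the profile.
\end{corollary}

\begin{proof}
For large $c$, the H\'enon map $(u,v)\mapsto(c-u^2-\frac12v,\,u)$ has a compact hyperbolic set on which it is conjugate to the full shift on two symbols \cite{DN}. Modify $c-u^2$ outside a large interval to obtain a smooth function $\kappa$ with $|\kappa|\le\kappa_0$. The map $h(u,v)=(\kappa(u)-\frac12v,\,u)$ has the same hyperbolic set and has Jacobian $\frac12$.

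For large $R>2\kappa_0+1$, the rectangle $|u|\le R$, $|v|\le R+1$ contains this set and is mapped by $h$ into its own interior. Round the corners slightly to obtain a smooth disc $D$ with the same properties. Apply the Theorem to $f=h^k$ with $m=1$.

For small $\delta$ we have $P(D)\subset\operatorname{int}D$ and $J_P<1$ on $D$. A hyperbolic set persists, with conjugate dynamics, under $C^1$-small perturbations of the map \cite[Thm.~18.2.1]{KH}. Hence $\mathcal A=\bigcap_{n\ge0}P^n(D)$ has the first two properties, and (d) gives the third. By (\ref{stab}), the return map depends continuously in $C^1$ on the profile, which proves persistence.
\end{proof}

The return map on $\mathcal A$ has topological entropy at least $k\ln2$, and $P^n$ has at least $2^{kn}$ fixed points there. Each periodic orbit is a closed null geodesic. The set $\mathcal A$ also carries uncountably many recurrent generators that never close. By (d), all of this is fixed by the initial data on $S_0$, with no boundary condition at infinity.

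\section{Conclusion}

We have extended the Misner-like $AdS_4$ time machine of \cite{AMSHM} to a family of analytic vacuum solutions with the same scalar invariants, and we have found their chronology horizons. On any disc, the closure of the set of their return maps consists exactly of the orientation-preserving embeddings that do not increase area, among all smooth embeddings. The rigidity of compact vacuum Cauchy horizons therefore does not extend to compactly constructed ones, which can have chaotic generators.

The result has the following limits. A prescribed map is approximated rather than realised exactly. The period $L$ grows with the required accuracy, and the horizon is shown to have any prescribed finite differentiability, not to be smooth. The spacetimes are multiply connected, and their conformal boundary also contains CTCs. By (\ref{affine}) the generators through $\mathcal A$ are future incomplete, as in Misner space, and constant scalar invariants do not rule out unbounded tidal forces along them. We have proved persistence only under changes of the wave profile, and we make no claim about general classical or quantum perturbations.

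\end{document}
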